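# Invariant Translation Approximation without the Approximation Property

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A discrete group has Roe's invariant translation approximation property if every translation invariant element of its uniform Roe algebra lies in its reduced C\*-algebra. This follows from the approximation property of Haagerup and Kraus, and for exact groups a version with coefficients is equivalent to it. We show that the coefficients cannot be omitted: there is a finitely presented, torsion-free, exact group which has Roe's property but not the approximation property. On the way we construct a finitely generated group without the approximation property which acts freely on a CAT(0) square complex.

**CONTENTS**

1. Introduction
2. Preliminaries
3. Cube complexes and Haagerup's inequality
4. The dual torus
5. Extensions by free groups
6. Doubling a pattern
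7. A square complex
8. Failure of the approximation property
9. A finitely presented example

## 1. Introduction

This article is about bounded operators on $\ell_2(\Gamma)$, for a countable group $\Gamma$, whose matrices have the form $T(a,b)=f(a^{-1}b)$. We call them *Laurent operators*. One may try to approximate such an operator in norm by *band operators*, whose matrices live on finitely many diagonals, and one may or may not insist that the approximants be Laurent operators too. If one insists, the limits form the reduced C\*-algebra $C^*_r(\Gamma)$. If one does not, they are the Laurent operators in the uniform Roe algebra $C^*_u(\Gamma)$.

Consider first $\Gamma=\mathbb Z$. The circle acts on $\ell_2(\mathbb Z)$ by diagonal unitaries, and the orbit of any element of $C^*_u(\mathbb Z)$ under conjugation is norm continuous. Averaging this orbit against Fejér's kernel cuts the operator down to finitely many diagonals, and it keeps a Laurent operator Laurent. So the two kinds of approximation agree.

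Roe [R] named this agreement the *invariant translation approximation property* (ITAP) and verified it for amenable groups and for free groups. Zacharias [Z] then proved that it follows from the *approximation property* (AP) of Haagerup and Kraus [HK]. It therefore holds for all weakly amenable groups, and by Ozawa's theorem [O] these include the hyperbolic groups. Zacharias also obtained a converse, at the price of allowing coefficients: an exact group has the AP if and only if

$$
\big(C^*_u(\Gamma)\otimes S\big)^\Gamma=C^*_r(\Gamma)\otimes S
\tag{1.1}
$$

for every closed subspace $S$ of the compact operators. See [KU] for further developments. The ITAP is the case $S=\mathbb C$.

This left open whether the case $S=\mathbb C$ already implies the others, and indeed whether any group has the ITAP without having the AP. We know of no earlier example separating the two properties. Our main result, Theorem 9.2, provides one which is finitely presented, torsion-free and exact.

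One difficulty is that exact groups without the AP are scarce. Those known to us owe this failure to lattices in higher rank groups [LS], [HL] or in $\tilde A_2$-buildings [LSW], and for these we are unable to decide the ITAP. We therefore build a group for the purpose. It contains no nontrivial subgroup with property (T).

The positive half of the argument concerns groups acting freely on a finite dimensional CAT(0) cube complex. The hyperplanes of the complex give rise to a group of diagonal unitaries which takes the place of the circle. Theorem 4.2 says that a Laurent operator lies in $C^*_r(\Gamma)$ precisely when it is continuous with respect to this group. The term Laurent operator, and the method of averaging over a dual group to damp the symbol, are taken from Exel [E, Theorem 7.3], who treats crossed products by abelian groups. The damped symbol is controlled by the inequality of Haagerup [H], as extended to cube complexes by Chatterji and Ruane [CR].

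The combination of such an inequality with positive definite functions goes back to [H], and is used in [BN] and, for the ITAP, in [Ka]. What matters for us is that it does not require the action to be metrically proper. Groups acting metrically properly on finite dimensional CAT(0) cube complexes are weakly amenable [GH], [M], so they could not serve our purpose.

The negative half occupies Sections 6 to 8. We construct a nonpositively curved square complex, not locally finite, whose fundamental group contains disjoint finite sets $S_0,S_1,S_2,\dots$ with the following feature. For each $n\ge1$ the elements of $S_{n-1}$ and $S_n$ together fill a $2^n\times2^n$ multiplication table, in which they are very evenly mixed. A Herz–Schur multiplier must then have nearly the same average on $S_{n-1}$ as on $S_n$, and this rules out the AP (Theorem 8.2). Obstructing the AP by a Cauchy sequence of averages is the strategy of Lafforgue and de la Salle [LS]. Here the required estimate is written into the defining relations of the group. Finally, in Section 9, a variant of Higman's embedding argument makes the example finitely presented.

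The two halves are compatible because of the different roles of scalars and matrices. Every element of every $S_n$ moves the base vertex of the complex a distance 2. With scalar coefficients, the operator norm on such a set is equivalent to the $\ell_2$-norm, so the multiplication tables go unnoticed. It takes matrix coefficients of unbounded size to detect them.

## 2. Preliminaries

All groups are countable and discrete. The matrix of a bounded operator $T$ on $\ell_2(\Gamma)$ is written $T(a,b)=\langle T\delta_b,\delta_a\rangle$. We use the right regular representation $\rho(g)\delta_b=\delta_{bg^{-1}}$. If $f$ is a finitely supported function on $\Gamma$, then $\rho(f)=\sum_g f(g)\rho(g)$ has matrix $f(a^{-1}b)$. The norm closure of these operators is $C^*_r(\Gamma)$.

**2.1. Definition.**

(i) A *band operator* is a finite sum of operators $u\rho(g)$, with $u\in\ell_\infty(\Gamma)$ and $g\in\Gamma$. The norm closure of the band operators is $C^*_u(\Gamma)$.

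(ii) A bounded operator $T$ is a *Laurent operator* with *symbol* $f$ if $T(a,b)=f(a^{-1}b)$ for all $a,b\in\Gamma$.

(iii) $\Gamma$ has the *ITAP* if every Laurent operator in $C^*_u(\Gamma)$ belongs to $C^*_r(\Gamma)$.

The Laurent operators are exactly those commuting with the left translations, so (iii) is Roe's definition. A symbol is a row of a bounded matrix, and hence lies in $\ell_2(\Gamma)$.

A function $\varphi$ on $\Gamma$ is a *Herz–Schur multiplier* if there are bounded families of vectors in a Hilbert space such that

$$
\varphi(a^{-1}b)=\langle\xi_b,\eta_a\rangle,\qquad a,b\in\Gamma .
$$

Its norm $\|\varphi\|$ is the infimum of $\sup_b\|\xi_b\|\,\sup_a\|\eta_a\|$ over all such representations. The space $B_2(\Gamma)$ of these functions contains the finitely supported ones. For $\varphi\in B_2(\Gamma)$ the formula

$$
m_\varphi(T)(a,b)=\varphi(a^{-1}b)\,T(a,b)
$$

defines a map of norm at most $\|\varphi\|$ on the bounded operators (see [BO, Appendix D]).

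**2.2. Proposition.**

(i) *$m_\varphi$ preserves $C^*_u(\Gamma)$ and the class of Laurent operators.*

(ii) *If $\sup_i\|\varphi_i\|<\infty$ and $\varphi_i\to1$ pointwise, then $m_{\varphi_i}(T)\to T$ in norm for every $T\in C^*_u(\Gamma)$.*

(iii) *Composing a Herz–Schur multiplier with a group homomorphism does not increase its norm.*

(iv) *Extending a Herz–Schur multiplier by zero from a subgroup $H$ to $\Gamma$ does not increase its norm.*

*Proof.* We have $m_\varphi(u\rho(g))=\varphi(g)u\rho(g)$, which gives (ii) and the first half of (i). The rest of (i), and (iii), are immediate from the definitions. For (iv), write each element of $\Gamma$ uniquely as $ch$, with $h\in H$ and $c$ in a fixed set of coset representatives. Then use the vectors $\delta_c\otimes\xi_h$ and $\delta_c\otimes\eta_h$. $\square$

For $\mu\in\ell_1(\Gamma)$ put $\mu(\varphi)=\sum_g\mu(g)\varphi(g)$. Let $Q(\Gamma)$ be the completion of $\ell_1(\Gamma)$ under the norm $\sup\{|\mu(\varphi)|:\|\varphi\|\le1\}$. Its dual is $B_2(\Gamma)$.

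**2.3. Definition.** [HK] $\Gamma$ has the *AP* if the constant function $1$ is in the weak\* closure of the finitely supported functions in $B_2(\Gamma)$.

Thus the AP fails as soon as some $\nu\in Q(\Gamma)$ vanishes on all finitely supported functions while $\nu(1)\ne0$. The AP passes to subgroups [HK].

A group is *exact* if its reduced C\*-algebra is exact. We will use the following known results.

**2.4. Theorem.**

(i) [DH] *On a free group there are finitely supported functions $\varphi_i$ with $\sup_i\|\varphi_i\|<\infty$ and $\varphi_i\to1$ pointwise.*

(ii) [BO], [KW] *Free groups are exact, and an extension of an exact group by an exact group is exact.*

(iii) [GN] *A group acting on a finite dimensional CAT(0) cube complex with exact vertex stabilizers is exact. The complex need not be locally finite.*

## 3. Cube complexes and Haagerup's inequality

In this section and the next, $X$ is a CAT(0) cube complex of finite dimension $D$, not necessarily locally finite. We are given an action of $\Gamma$ on $X$ which is free on the vertices.

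Let $d$ be the edge-path distance between vertices, and let $\mathfrak h(x,y)$ be the set of hyperplanes separating $x$ from $y$. The *interval* $I(x,y)$ is the set of vertices $m$ with $d(x,m)+d(m,y)=d(x,y)$. We need three standard facts [Sa], [C]:

- $d(x,y)=|\mathfrak h(x,y)|$;
- a family of pairwise crossing hyperplanes has at most $D$ members;
- any three vertices have a unique *median*, that is, a vertex lying in the three intervals they determine.

Fix a vertex $o$ and put

$$
\ell(g)=d(o,go),\qquad g\in\Gamma .
$$

The sets $\{\ell\le k\}$ may be infinite. The next two results are known (see [BCGNW] and [CR]), and we give the proofs to make it plain that they do not depend on the finiteness of these sets.

**3.1. Lemma.** *For all vertices $x,y$ and every integer $k\ge0$, at most $(k+1)^D$ vertices $m\in I(x,y)$ satisfy $d(x,m)\le k$.*

*Proof.* For $h\in\mathfrak h(x,y)$ let $h^+$ be the side of $h$ containing $y$. Order $\mathfrak h(x,y)$ by declaring $h\le h'$ when $h^+\supseteq h'^+$. If $h$ and $h'$ are incomparable then each side of $h$ meets each side of $h'$, so they cross. By Dilworth's theorem $\mathfrak h(x,y)$ is therefore a disjoint union of at most $D$ chains.

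A vertex $m\in I(x,y)$ is determined by the set $\mathfrak h(x,m)$. This set is contained in $\mathfrak h(x,y)$ and meets each chain in an initial segment. If $d(x,m)\le k$, the length of each segment is one of $0,1,\dots,k$. $\square$

**3.2. Proposition.** *If $f$ is finitely supported and vanishes outside $\{\ell\le k\}$, then*

$$
\|\rho(f)\|\le(k+1)^{3D/2}\,\|f\|_2 .
$$

*Proof.* Let $C=(k+1)^D$. For a vertex $m$, let $P_m$ be the set of pairs $(a,b)$ such that $\ell(a^{-1}b)\le k$ and the median of $o$, $ao$, $bo$ is $m$. Also let

$$
A_m=\{a\in\Gamma:\ m\in I(ao,o),\ d(ao,m)\le k\}.
$$

Then $P_m\subseteq A_m\times A_m$. By 3.1, each element of $\Gamma$ belongs to at most $C$ of the sets $A_m$.

Suppose $(a,b)\in P_m$ and $a^{-1}b=g$. Then $a^{-1}m$ lies in $I(o,go)$, which has at most $C$ elements. Since the action is free, $a^{-1}m$ determines $a$. So each $g$ arises from at most $C$ pairs in $P_m$, and

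$$
\sum_{(a,b)\in P_m}|f(a^{-1}b)|^2\le C\|f\|_2^2 .
$$

For $\xi,\eta\in\ell_2(\Gamma)$, two applications of the Cauchy–Schwarz inequality now give

$$
\begin{aligned}
|\langle\rho(f)\xi,\eta\rangle|
&\le\sum_m\sum_{(a,b)\in P_m}|f(a^{-1}b)|\,|\xi(b)|\,|\eta(a)|\\
&\le C^{1/2}\|f\|_2\sum_m\|1_{A_m}\xi\|\,\|1_{A_m}\eta\|
\le C^{3/2}\|f\|_2\,\|\xi\|\,\|\eta\| .\qquad\square
\end{aligned}
$$

**3.3. Corollary.** *If $f\in\ell_2(\Gamma)$ and $0<r<1$, then $r^\ell f$ is the symbol of an element of $C^*_r(\Gamma)$.*

*Proof.* Let $f_k$ be the restriction of $f$ to $\{\ell=k\}$. Approximate $f_k$ in $\ell_2$ by its restrictions to finite sets. By 3.2, $f_k$ is the symbol of some $T_k\in C^*_r(\Gamma)$ with $\|T_k\|\le(k+1)^{3D/2}\|f\|_2$. The series $\sum_kr^kT_k$ converges in norm, and its sum has symbol $r^\ell f$. $\square$

## 4. The dual torus

Let $\mathfrak h$ be the countable set $\bigcup_{a\in\Gamma}\mathfrak h(o,ao)$. For $z\in\mathbb T^{\mathfrak h}$ define a unitary $V_z$ on $\ell_2(\Gamma)$ by

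$$
V_z\delta_a=\chi_z(a)\delta_a,\qquad\text{where}\quad\chi_z(a)=\prod_{h\in\mathfrak h(o,ao)}z_h .
$$

We call $\mathbb T^{\mathfrak h}$ the *dual torus*. When $\mathbb Z$ acts on the real line, the characters of $\mathbb Z$ are among the functions $\chi_z$.

Conjugation by $V_z$ multiplies the $(a,b)$ entry of a matrix by $\chi_z(a)\overline{\chi_z(b)}$. The symmetric difference of $\mathfrak h(o,ao)$ and $\mathfrak h(o,bo)$ is $\mathfrak h(ao,bo)$, which has $\ell(a^{-1}b)$ elements. Consequently

$$
\chi_z(a)\overline{\chi_z(b)}=\prod_{h\in\mathfrak h(ao,bo)}z_h^{\pm1},
\tag{$*$}
$$

with signs that do not depend on $z$.

**4.1. Definition.** A bounded operator $T$ on $\ell_2(\Gamma)$ is *$V$-continuous* if $\|V_zTV_z^*-T\|\to0$ as $\|z-1\|_\infty\to0$.

**4.2. Theorem.** *Suppose $\Gamma$ acts on a finite dimensional CAT(0) cube complex, freely on the vertices. For a Laurent operator $T$ the following are equivalent:*

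(i) *$T\in C^*_r(\Gamma)$,*

(ii) *$T\in C^*_u(\Gamma)$,*

(iii) *$T$ is $V$-continuous.*

*In particular $\Gamma$ has the ITAP.*

*Proof.* Clearly (i) implies (ii). By $(*)$, for $u\in\ell_\infty(\Gamma)$ and $g\in\Gamma$ we have

$$
\|V_z\,u\rho(g)\,V_z^*-u\rho(g)\|\le\ell(g)\,\|z-1\|_\infty\,\|u\|_\infty .
$$

The $V$-continuous operators form a closed linear space, so (ii) implies (iii).

Assume (iii) and let $f$ be the symbol of $T$. Given $0<\theta<\pi/2$, choose $z$ at random, the coordinates $z_h$ being independent and equal to $e^{i\theta}$ or $e^{-i\theta}$ with probability $1/2$ each. The map $z\mapsto V_z$ is strongly continuous for the product topology, so we may form the weak operator integral

$$
T_\theta=\mathbb E\,\big(V_zTV_z^*\big).
$$

Since $\|z-1\|_\infty\le\theta$ always holds, (iii) shows that $\|T_\theta-T\|\to0$ as $\theta\to0$. On the other hand, $(*)$ and independence give

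$$
T_\theta(a,b)=(\cos\theta)^{\ell(a^{-1}b)}f(a^{-1}b).
$$

So $T_\theta\in C^*_r(\Gamma)$ by 3.3, and hence $T\in C^*_r(\Gamma)$. $\square$

## 5. Extensions by free groups

To reach a finitely presented group we will need a permanence property of the ITAP. Related results may be found in [KU] and [Ka].

**5.1. Lemma.** *Let $H$ be a subgroup of $\Gamma$ with the ITAP. If $T\in C^*_u(\Gamma)$ is a Laurent operator whose symbol is supported in a single coset $Hg$, then $T\in C^*_r(\Gamma)$.*

*Proof.* Replacing $T$ by $T\rho(g)^*$, we may assume that the symbol $f$ is supported in $H$. Then $T$ is block diagonal with respect to the cosets $aH$. Left translation identifies each block with the Laurent operator $T_0$ on $\ell_2(H)$ whose symbol is $f$.

Compression to $\ell_2(H)$ takes band operators to band operators, so $T_0\in C^*_u(H)$. By hypothesis there are finitely supported functions $f_i$ on $H$ such that the corresponding operators on $\ell_2(H)$ converge to $T_0$ in norm. Each $\rho(f_i)$ has the same block structure as $T$, so $\rho(f_i)\to T$ in norm. $\square$

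**5.2. Proposition.** *Let $W$ be a normal subgroup of $\Gamma$ such that $\Gamma/W$ is free. If $W$ has the ITAP then so does $\Gamma$.*

*Proof.* Let $T\in C^*_u(\Gamma)$ be a Laurent operator. Take functions $\varphi_i$ on $\Gamma/W$ as in 2.4.(i), and let $\psi_i$ be their compositions with the quotient map. By 2.2.(ii) and (iii) we have $m_{\psi_i}(T)\to T$ in norm.

Each $\psi_i$ is a finite linear combination of characteristic functions $1_{Wg}$, and these are Herz–Schur multipliers by 2.2.(iii). By 2.2.(i) and 5.1, every $m_{1_{Wg}}(T)$ lies in $C^*_r(\Gamma)$. Therefore so does $T$. $\square$

## 6. Doubling a pattern

We now prepare the combinatorial data for the example. For $n\ge0$ let $I_n=\{-1,1\}^n$. We regard these sets as pairwise disjoint, and write $I_{n+1}=I_n\times\{-1,1\}$. We shall define partitions

$$
I_n\times I_n=L_n\sqcup U_n ,
$$

starting from $L_0=\emptyset$. Functions on $I_n\times I_n$ are viewed as matrices, and $\|\cdot\|$ denotes their operator norm. The random signs below are used much as in the 2-lifts of Bilu and Linial [BL], but a fourth moment estimate is enough for us.

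**6.1. Lemma.** *Given $U\subseteq I_n\times I_n$, there are matrices $\alpha$ and $\beta$, with entries $\pm1$ on $U$ and $0$ elsewhere, such that*

$$
\operatorname{tr}\big((\alpha\alpha^*)^2\big)+\operatorname{tr}\big((\beta\beta^*)^2\big)+\operatorname{tr}\big((\gamma\gamma^*)^2\big)\le6\cdot8^n ,
$$

*where $\gamma$ is their entrywise product. In particular each of $\alpha$, $\beta$, $\gamma$ has norm at most $2\cdot2^{3n/4}$.*

*Proof.* Choose all the signs independently and uniformly. Then $\alpha$, $\beta$ and $\gamma$ have the same distribution. In the sum

$$
\operatorname{tr}\big((\alpha\alpha^*)^2\big)=\sum_{i,i',j,j'}\alpha(i,j)\,\alpha(i',j)\,\alpha(i',j')\,\alpha(i,j'),
$$

a term has expectation zero unless $i=i'$ or $j=j'$. There are at most $2\cdot8^n$ such terms. So the expectation of the left hand side in the statement is at most $6\cdot8^n$, and some choice satisfies the inequality. The last assertion holds because $\|\alpha\|^4\le\operatorname{tr}((\alpha\alpha^*)^2)$, and likewise for $\beta$ and $\gamma$. $\square$

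Suppose $L_n$ has been defined, and let $U_n$ be its complement. Let $(\alpha_n,\beta_n)$ be the first pair, in lexicographic order, satisfying the trace inequality of 6.1 for $U=U_n$. Define

$$
\sigma_n:U_n\to I_{n+1}\times I_{n+1},\qquad
\sigma_n(i,j)=\Big(\big(j,\alpha_n(i,j)\big),\ \big(i,\beta_n(i,j)\big)\Big),
$$

and put $L_{n+1}=\sigma_n(U_n)$. Note that $\sigma_n$ is injective, and that the whole construction is carried out by an algorithm.

Let $\tau_n=|L_n|/4^n$ be the density of $L_n$, and consider the matrix

$$
\Delta_n(i,j)=1_{L_n}(i,j)-\tau_n .
$$

**6.2. Proposition.** *For every $n\ge1$ one has*

(i) *$\tau_n(1-\tau_n)\ge1/7$,*

(ii) *$\|\Delta_n\|\le3\cdot2^{3n/4}$.*

*Proof.* Since $|L_{n+1}|=|U_n|$, we have $\tau_{n+1}=(1-\tau_n)/4$. As $\tau_0=0$, it follows that $3/16\le\tau_n\le1/4$ for $n\ge1$. Hence $\tau_n(1-\tau_n)\ge39/256>1/7$.

For (ii), let $\gamma_n$ be the entrywise product of $\alpha_n$ and $\beta_n$. For $i,j\in I_n$ and $s,t=\pm1$, the definition of $L_{n+1}$ says that

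$$
1_{L_{n+1}}\big((j,s),(i,t)\big)=1_{U_n}(i,j)\cdot\frac{1+s\alpha_n(i,j)}2\cdot\frac{1+t\beta_n(i,j)}2 .
$$

Subtract $\tau_{n+1}=(1-\tau_n)/4$ and use $1_{U_n}-(1-\tau_n)=-\Delta_n$. This gives

$$
\Delta_{n+1}\big((j,s),(i,t)\big)=\tfrac14\big(-\Delta_n+s\alpha_n+t\beta_n+st\gamma_n\big)(i,j).
$$

The $2\times2$ matrices whose $(s,t)$ entries are $1$, $s$, $t$ and $st$ all have norm 2. Therefore

$$
\|\Delta_{n+1}\|\le\tfrac12\big(\|\Delta_n\|+\|\alpha_n\|+\|\beta_n\|+\|\gamma_n\|\big)\le\tfrac12\|\Delta_n\|+3\cdot2^{3n/4}.
$$

Since $\Delta_0=0$ and $9/2<3\cdot2^{3/4}$, assertion (ii) follows by induction. $\square$

## 7. A square complex

The maps $\sigma_n$ will now be used as instructions for attaching squares.

**7.1. Definition.** Let $Y$ be the square complex having

(i) vertices $v$ and $c_0,c_1,c_2,\dots$,

(ii) two edges $a_i$ and $b_i$ from $v$ to $c_n$, for every $n\ge0$ and every $i\in I_n$,

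(iii) one square for every $n\ge0$ and every $(i,j)\in U_n$, attached along the closed path

$$
a_i\,b_j^{-1}\,b_q\,a_p^{-1},\qquad\text{where }(p,q)=\sigma_n(i,j).
$$

We denote the fundamental group $\pi_1(Y,v)$ by $G$.

**7.2. Proposition.** *The link of every vertex of $Y$ is a bipartite graph without multiple edges. Consequently the universal cover of $Y$ is a CAT(0) square complex, on which $G$ acts freely.*

*Proof.* The link of $c_n$ has vertices $a_i$ and $b_j$, for $i,j\in I_n$, and each of its edges joins some $a_i$ to some $b_j$. If $(i,j)\in U_n$, exactly one edge joins them, coming from the square indexed by $(i,j)$. If $(i,j)\in L_n$ there is again exactly one, coming from the square indexed by $\sigma_{n-1}^{-1}(i,j)$. So this link is a complete bipartite graph.

The square indexed by $(i,j)\in U_n$ contributes two edges to the link of $v$. One joins $a_i$ to $a_p$ and the other joins $b_j$ to $b_q$. Each joins an index in $I_n$ to an index in $I_{n+1}$, so the link is bipartite according to the parity of $n$. The first $n$ coordinates of $p$ are those of $j$, so the pair $(i,p)$ determines the square. Likewise $q$ determines $i$, so the pair $(j,q)$ determines the square. Hence there are no multiple edges.

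Every embedded cycle in a link thus has at least four edges. The last assertion follows from Gromov's link condition and the Cartan–Hadamard theorem [BH, II.5 and II.4]. These apply without local finiteness, since the cells have only finitely many shapes. $\square$

For $i,j\in I_n$ let $g_{ij}\in G$ be the class of the loop $a_ib_j^{-1}$, and put

$$
S_n=\{g_{ij}:(i,j)\in U_n\}.
$$

**7.3. Proposition.**

(i) *If $(p,q)=\sigma_n(i,j)$ then $g_{pq}=g_{ij}$.*

(ii) *The elements $g_{ij}$, for $(i,j)\in\bigcup_nU_n$, are all distinct. In particular the sets $S_n$ are pairwise disjoint.*

(iii) *For each $n$ there are $x_i,y_j\in G$ such that $g_{ij}=x_i^{-1}y_j$ for all $i,j\in I_n$.*

*Proof.* Assertion (i) is the relation imposed by the square indexed by $(i,j)$.

For $(i,j)\in U_n$, the element $g_{ij}$ is represented by the diagonal of that square which joins its two corners at $v$. Lifts of such diagonals are local geodesics in a CAT(0) space, and hence are the unique geodesics between their endpoints. Diagonals of different squares are therefore not homotopic, which proves (ii).

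For (iii), fix $k\in I_n$ and let $x_i$ and $y_j$ be the classes of $a_ka_i^{-1}$ and $a_kb_j^{-1}$. $\square$

Thus, for $n\ge1$, the table $(x_i^{-1}y_j)_{i,j\in I_n}$ lists the elements of $S_{n-1}$ once each in the positions $L_n$, and those of $S_n$ once each in the positions $U_n$.

## 8. Failure of the approximation property

Let $\mu_n\in\ell_1(G)$ be the uniform probability measure on $S_n$.

**8.1. Proposition.** *For every $n\ge1$ and every $\varphi\in B_2(G)$,*

$$
|\mu_n(\varphi)-\mu_{n-1}(\varphi)|\le21\cdot2^{-n/4}\,\|\varphi\| .
$$

*Proof.* By 7.3 we have

$$
\mu_n(\varphi)-\mu_{n-1}(\varphi)=\sum_{i,j\in I_n}M(i,j)\,\varphi(x_i^{-1}y_j),
$$

where

$$
M=\frac{1_{U_n}}{|U_n|}-\frac{1_{L_n}}{|L_n|}=-\frac{\Delta_n}{\tau_n(1-\tau_n)\,4^n}.
$$

By 6.2, $\|M\|\le21\cdot2^{3n/4}/4^n$. Write $\varphi(a^{-1}b)=\langle\xi_b,\eta_a\rangle$. Then the absolute value of the sum above is at most

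$$
\|M\|\Big(\sum_j\|\xi_{y_j}\|^2\Big)^{1/2}\Big(\sum_i\|\eta_{x_i}\|^2\Big)^{1/2}
\le\|M\|\,2^n\,\sup_b\|\xi_b\|\,\sup_a\|\eta_a\| .
$$

Now take the infimum over all such representations of $\varphi$. $\square$

**8.2. Theorem.** *Let $\Gamma$ be the subgroup of $G$ generated by the finite set $S_{32}$. Then $\Gamma$ does not have the AP.*

*Proof.* Let $\nu_n\in\ell_1(\Gamma)$ be the restriction of $\mu_n$ to $\Gamma$. For $\varphi\in B_2(\Gamma)$ we have $\nu_n(\varphi)=\mu_n(\tilde\varphi)$, where $\tilde\varphi$ is the extension of $\varphi$ by zero. So 8.1 and 2.2.(iv) give

$$
\|\nu_n-\nu_{n-1}\|_{Q(\Gamma)}\le21\cdot2^{-n/4}.
$$

It follows that $\nu_n$ converges to some $\nu\in Q(\Gamma)$. Since the sets $S_n$ are pairwise disjoint, $\nu(\varphi)=0$ for every finitely supported $\varphi$.

On the other hand $\nu_{32}(1)=1$, because $S_{32}\subseteq\Gamma$. Using $2^{1/4}-1>1/6$ we get

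$$
|\nu(1)-1|\le\sum_{n>32}21\cdot2^{-n/4}=\frac{21}{256}\cdot\frac1{2^{1/4}-1}<\frac12 .
$$

Hence $\nu(1)\neq0$, and the AP fails. $\square$

The group $\Gamma$ acts freely on the universal cover of $Y$. Combining 8.2 with 4.2 and 2.4.(iii) we obtain:

**8.3. Corollary.** *The finitely generated group $\Gamma$ is exact and has the ITAP, but it does not have the AP.*

**8.4. Remark.** The functional $\nu$ annihilates every Herz–Schur multiplier that vanishes at infinity. So $\Gamma$ lacks the Haagerup property as well as weak amenability. In particular, metric properness cannot be replaced by freeness of the action in the theorems of [GH] and [M], even in dimension two.

## 9. A finitely presented example

Higman's embedding theorem [Hi] places every finitely generated, recursively presented group inside a finitely presented one. By itself it gives no control over the larger group. We regain control by repeating the last step of its proof (the "rope trick", see [LyS, IV.7]) with Mihailova's subgroup of a product of two free groups [LyS, IV.4] as input.

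**9.1. Proposition.** *Let $\Gamma$ be a finitely generated, recursively presented group. Then $\Gamma$ embeds in a finitely presented group $\Lambda$ having a subnormal series*

$$
\Lambda=\Lambda_0\ \trianglerighteq\ \Lambda_1\ \trianglerighteq\ \Lambda_2\ \trianglerighteq\ \Lambda_3\ \trianglerighteq\ \Lambda_4=W
$$

*in which every $\Lambda_k/\Lambda_{k+1}$ is free, and $W$ is a free product of a free group and copies of $\Gamma$.*

*Proof.* Write $\Gamma=F/N$, with $F$ free on a finite set $\Sigma$. By Higman's theorem $\Gamma$ embeds in a finitely presented group $\Gamma'$. After adding generators we may assume that $\Gamma'=\langle\Sigma'\mid R\rangle$, with $\Sigma'$ and $R$ finite, $\Sigma\subseteq\Sigma'$, and the embedding induced by this inclusion. Let $E$ be the free group on $\Sigma'$, and put

$$
M=\{(w,w')\in E\times E:\ w=w'\text{ in }\Gamma'\}.
$$

This subgroup is generated by the finitely many elements $(x,x)$, for $x\in\Sigma'$, and $(r,1)$, for $r\in R$. Identifying $F$ with $F\times1$, we have $F\cap M=N$.

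The HNN extension

$$
P=\langle E\times E,\ t\mid t^{-1}mt=m,\ m\in M\rangle
$$

is finitely presented. Let $H$ be its subgroup generated by $F$ and $t^{-1}Ft$. By Britton's lemma, $H$ is the free product of these two groups amalgamated over $N$. So there is a homomorphism $\pi:H\to\Gamma$ which is the quotient map on $F$ and is trivial on $t^{-1}Ft$. Define $\Lambda$ to be the HNN extension

$$
\Lambda=\langle P\times\Gamma,\ s\mid s^{-1}(h,1)s=(h,\pi(h)),\ h\in H\rangle ,
$$

which contains $\Gamma$.

We claim that $\Lambda$ is finitely presented. For $x\in\Sigma$ let $\bar x$ denote the corresponding generator of the factor $\Gamma$, and extend this notation to words. Then $\Lambda$ is defined by

- the finitely many relations of $P$;
- the relations making each $\bar x$ commute with each generator of $P$;
- the relations $s^{-1}xs=x\bar x$ and $s^{-1}(t^{-1}xt)s=t^{-1}xt$, for $x\in\Sigma$;
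- the relations $\bar w=1$, for $w\in N$.

The last family is redundant. Indeed, the other relations give $s^{-1}ws=w\bar w$ and $s^{-1}(t^{-1}wt)s=t^{-1}wt$ for every $w\in F$. If $w\in N$ then $t^{-1}wt=w$ in $P$, and so $\bar w=1$. This proves the claim.

Next, there is a surjection $\Lambda\to P\times\mathbb Z$ which is the identity on $P$, kills $\Gamma$, and sends $s$ to the generator of $\mathbb Z$. Let $W$ be its kernel, and let $W$ act on the Bass–Serre tree of $\Lambda$. Since $W$ is normal and meets $H\times1$ trivially, the edge stabilizers are trivial. Since $W\cap(P\times\Gamma)=1\times\Gamma$, the vertex stabilizers are isomorphic to $\Gamma$. Hence $W$ is a free product of a free group and copies of $\Gamma$ [Se].

Finally, the kernel $P_0$ of the retraction $P\to E\times E$ killing $t$ acts freely on the Bass–Serre tree of $P$, and so it is free. Thus $P\times\mathbb Z$ has a subnormal series with quotients $\mathbb Z$, $E$, $E$ and $P_0$. Its preimage in $\Lambda$ is the required series. $\square$

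We can now put all the pieces together.

**9.2. Theorem.** *There is a finitely presented, torsion-free, exact group $\Lambda$ which has the invariant translation approximation property but does not have the approximation property. Moreover $\Lambda$ has no nontrivial subgroup with property (T).*

*Proof.* Let $\Gamma$ be the group of Theorem 8.2. The cells of $Y$ are listed by an algorithm. Collapsing the maximal tree formed by the edges $a_{(1,\dots,1)}$, one for each $n$, therefore gives a recursively enumerable presentation of $G$. So the words in $S_{32}$ which represent the identity can be enumerated, and $\Gamma$ is recursively presented. Let $\Lambda$ and $W$ be as in 9.1. Since $\Lambda$ contains $\Gamma$, it does not have the AP.

Let $Y'$ be the covering of $Y$ with fundamental group $\Gamma$. Then $W$ is the fundamental group of a wedge of circles and copies of $Y'$, all joined at one vertex. The link of that vertex is a disjoint union of links of $Y$ and isolated points, and the other links are those of $Y$. As in 7.2, it follows that $W$ acts freely on a CAT(0) square complex.

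So $W$ has the ITAP by 4.2, and it is exact by 2.4.(iii). Applying 5.2 and 2.4.(ii) four times, along the series in 9.1, we conclude that $\Lambda$ has the ITAP and is exact.

Let $K\subseteq\Lambda$ be a subgroup with property (T), for instance a finite subgroup. Every homomorphism from $K$ to a free group is trivial, so $K\subseteq W$. By the theorem of Niblo and Reeves [NR], a group with property (T) acting on a finite dimensional CAT(0) cube complex has bounded orbits. Thus $K$ has a fixed point [BH, II.2.8]. The action of $W$ being free, $K$ is trivial. In particular $\Lambda$ is torsion-free. $\square$

In view of the theorem of Zacharias quoted in the introduction, we have:

**9.3. Corollary.** *For the exact group $\Lambda$, equality (1.1) holds when $S=\mathbb C$ and fails for some closed subspace $S$ of the compact operators.*

Our method depends on Haagerup's inequality for a cubical length function, and it produces only exact groups. It does not settle either of the following.

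**9.4. Question.** Does every exact group have the ITAP? In particular, does $SL_3(\mathbb Z)$?

**9.5. Question.** Is there a group with the ITAP which is not exact?
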